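\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Tu}{\mathsf{Tu}}
\newcommand{\sz}{\mathsf{sz}}
\newcommand{\rel}{\mathsf{rel}}

\title[Tutte polynomials of freedom matroids]
{A commutator proof of Kung's theorems on Tutte polynomials of freedom matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kung showed that the Tutte polynomials of rank-$r$ matroids on $n$ elements
span a space of dimension $r(n-r)+1$. He found two bases for it consisting of
Tutte polynomials of freedom matroids, and generators for the linear relations
among all such polynomials. We give a short self-contained proof of these
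results. Adding an isthmus and taking a free extension act on Tutte polynomials
as linear operators, and their commutator is $p\mapsto (x+y-xy)\,p(1,y)$. This
gives a product formula for the effect of exchanging two adjacent steps in the
construction of a freedom matroid. The leading term of the formula yields a
basis, and applying the formula twice yields the relations.
\end{abstract}

\maketitle

\section{Two linear maps}

Our first map records Tutte polynomials. Fix integers $0\le r\le n$ and a field
$\K$ of characteristic $0$. An \emph{$(n,r)$-matroid} $M$ is a matroid of rank
$r$ on a set $S$ of size $n$. Its Tutte polynomial is
\begin{equation}\label{tutte}
T(M)=\sum_{A\subseteq S}(x-1)^{r-\rk(A)}(y-1)^{|A|-\rk(A)},
\end{equation}
and $\mathcal{T}(n,r)$ is the span in $\K[x,y]$ of all these polynomials.

For a bit sequence $s$, possibly empty, let $|s|$ be its length, $|s|_1$ its
number of ones and $|s|_0$ its number of zeros. The \emph{freedom matroid}
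$F(s)$, which goes back to Crapo \cite{Crapo}, is built from the empty matroid
by reading $s$ from left to right, adding an isthmus for each $1$ and taking a
free extension for each $0$. (In a free extension the rank is unchanged, and
the new element raises the rank of every non-spanning set of old elements.) We
abbreviate $T(F(s))$ to $T(s)$. Let $\mathcal{S}(n,r)$ be the set of sequences
with $r$ ones and $n-r$ zeros, and let $\mathcal{G}(n,r)$ be the vector space
with a basis of symbols $[s]$, $s\in\mathcal{S}(n,r)$. The first map is
\[
\Tu:\mathcal{G}(n,r)\to\K[x,y],\qquad \Tu[s]=T(s).
\]
Its kernel is the space of linear relations, or \emph{syzygies}, on Tutte
polynomials of freedom matroids.

Our second map is the specialization that takes Derksen's
$\mathcal{G}$-invariant \cite{Derksen} to the Tutte polynomial. We need only
its formula, a sum over the $n+1$ ways to cut $s$ in two:
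\begin{equation}\label{sp}
\Sp:\mathcal{G}(n,r)\to\K[x,y],\qquad
\Sp[s]=\sum_{s=uv}\frac{(x-1)^{|v|_1}(y-1)^{|u|_0}}{|u|!\,|v|!}.
\end{equation}

Let $\mathsf{M}$ consist of the sequences in $\mathcal{S}(n,r)$ with at most
one occurrence of $01$, and $\mathsf{J}$ of those with at most one occurrence
of $10$. Explicitly,
\begin{align*}
\mathsf{M}&=\{1^r0^{n-r}\}\cup
 \{1^{r-c}0^b1^c0^{n-r-b}:1\le b\le n-r,\ 1\le c\le r\},\\
\mathsf{J}&=\{0^{n-r}1^r\}\cup
 \{0^a1^{r-d}0^{n-r-a}1^d:0\le a<n-r,\ 0\le d<r\},
\end{align*}
so each set has $r(n-r)+1$ elements. They are the meet- and join-irreducibles
of the weak order on freedom matroids, in which $u10v$ covers $u01v$.

Kung \cite{Kung} proved that each of $\mathsf{M}$ and $\mathsf{J}$ indexes a
basis of $\mathcal{T}(n,r)$, and he determined the kernels of both maps. His
proof passes through the $\mathcal{G}$-invariants of freedom matroids, and it
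reaches the syzygies by several deletion-contraction inductions organized by
binary trees. Ferroni and Schr\"oter \cite{FS} gave a second proof for the
dimension and the bases, taking the upper bound from Brylawski's relations on
coefficients \cite{Brylawski}. We know of no second proof for the kernels.

Our purpose is to derive all of these results from \eqref{tutte}, \eqref{sp}
and linear algebra. In Section~\ref{exchange} we compute how the two maps change
when adjacent bits are exchanged. This gives the bases in Section~\ref{bases}
and the kernels in Section~\ref{syzygies}. Theorems \ref{meet}, \ref{join} and
\ref{kernels} together contain Theorems 5.3, 5.4, 5.8 and 6.6 of \cite{Kung}.
The last two sections, which the proof does not need, treat integer
coefficients and an example.

\section{Exchanging adjacent bits}\label{exchange}

Throughout, let
\[
h=x+y-xy=1-(x-1)(y-1).
\]
Note that $h(1,y)=h(x,1)=1$. Define two $\K[y]$-linear operators on $\K[x,y]$
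by
\[
E_1p=xp,\qquad E_0p=\frac{xp-h\,p(1,y)}{x-1}.
\]
On powers of $x$, the second one is given by
\begin{equation}\label{powers}
E_01=y,\qquad E_0x^k=y+x+x^2+\cdots+x^k\quad(k\ge1).
\end{equation}
The next lemma is the known formula for a free extension. Bonin, de Mier and
Noy \cite[Theorem~6.2]{BMN} used it to compute the polynomials $T(s)$.

\begin{lemma}\label{operators}
For every bit sequence $s$, we have $T(s1)=E_1T(s)$ and $T(s0)=E_0T(s)$.
\end{lemma}

\begin{proof}
An isthmus multiplies \eqref{tutte} by $x$. For the free extension, put
$p=T(s)$. The sets $A$ that avoid the new element contribute $p$, and the
spanning ones among them contribute $p(1,y)$. Adding the new element to $A$
multiplies its summand by $y-1$ if $A$ spans, and divides it by $x-1$ otherwise.
Hence
\[
T(s0)=p+(y-1)\,p(1,y)+\frac{p-p(1,y)}{x-1}=E_0p.\qedhere
\]
\end{proof}

As in \cite{Kung}, write
\[
f(s)=T(s;1,y),\qquad g(s)=T(s;x,1),\qquad \tau(s)=T(s;1,1).
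\]
Since $T(s1)=xT(s)$ and $T(0s)=yT(s)$, we have $f(s1)=f(s)$ and $g(0s)=g(s)$.

\begin{lemma}\label{key}
For all bit sequences $u$ and $v$,
\begin{align}
T(u10v)-T(u01v)&=h\,f(u)\,g(v),\label{exT}\\
\Sp[u10v]-\Sp[u01v]&=
 h\,\frac{(x-1)^{|v|_1}(y-1)^{|u|_0}}{(|u|+1)!\,(|v|+1)!}.\label{exSp}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{exT} by induction on $|v|$. For empty $v$, it is the identity
\[
E_0E_1p-E_1E_0p
=\frac{x^2p-h\,p(1,y)}{x-1}-\frac{x^2p-xh\,p(1,y)}{x-1}=h\,p(1,y)
\]
with $p=T(u)$. Setting $y=1$ in Lemma~\ref{operators} gives $g(v1)=xg(v)$ and
$g(v0)=(xg(v)-\tau(v))/(x-1)$. Therefore
\[
E_1\big(h\,g(v)\big)=h\,g(v1),\qquad
E_0\big(h\,g(v)\big)=\frac{xh\,g(v)-h\,\tau(v)}{x-1}=h\,g(v0).
\]
As $f(u)\in\K[y]$, applying $E_1$ or $E_0$ to \eqref{exT} gives the same
equation for $v1$ or $v0$.

In \eqref{exSp}, all terms of \eqref{sp} cancel except those for the cuts
$u1\,|\,0v$ and $u0\,|\,1v$. The first of these is the fraction displayed in
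\eqref{exSp}, and the second is $(x-1)(y-1)$ times the first.
\end{proof}

Both formulas are due to Kung: \eqref{exSp} is his Lemma~3.1, with a misprinted
exponent corrected, and \eqref{exT} is equivalent to his Theorem~6.5. In
\cite{Kung}, formula \eqref{exT} comes at the end of the deletion-contraction
analysis. Our simplification is to prove it directly, by the commutator, and to
use it as the starting point.

Say that a polynomial has \emph{corner} $x^iy^j$ if this monomial occurs in it
and is divisible by every other monomial that occurs. By \eqref{tutte}, $f(u)$
is monic of degree $|u|_0$, the top term coming from $A=S$. Likewise $g(v)$ is
monic of degree $|v|_1$, the top term coming from $A=\emptyset$. So the two maps
share the following property.

\begin{cor}\label{corner}
Let $\Phi$ be $\Tu$ or $\Sp$. Then $(\Phi[u10v]-\Phi[u01v])/h$ is a polynomial
with corner $x^{|v|_1}y^{|u|_0}$.
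\end{cor}

\section{Bases from irreducible sequences}\label{bases}

Let $t=1^r0^{n-r}$, so that $F(t)$ is the uniform matroid $U_{r,n}$. Grouping
the sets in \eqref{tutte} by size shows that $T(t)=n!\,\Sp[t]$. Let
$\mathcal{P}$ be the span of the monomials $x^iy^j$ with $0\le i<r$ and
$0\le j<n-r$, and put
\[
\mathcal{V}=\K\,T(t)+h\mathcal{P}.
\]
At $x=y=2$ we have $h=0$ and $T(t)=2^n$. So the sum is direct, and
$\dim\mathcal{V}=r(n-r)+1$.

It is well known that $h$ divides the difference of the Tutte polynomials of
two $(n,r)$-matroids (see \cite[Proposition~3.4]{Kung}). The same fact underlies
the short proof of Brylawski's relations in \cite{BCCP}. We keep track of the
degrees of the quotient.

\begin{lemma}\label{upper}
If $M$ is an $(n,r)$-matroid, then $T(t)-T(M)\in h\mathcal{P}$.
\end{lemma}

\begin{proof}
Put $X=x-1$ and $Y=y-1$. A set $A$ contributes $X^iY^j$ to $T(M)$, where
$i\le r$ and $j\le n-r$. It contributes $X^{i-k}Y^{j-k}$ to $T(U_{r,n})$, where
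$k=\min(i,j)$. The difference telescopes:
\[
X^{i-k}Y^{j-k}-X^iY^j=h\sum_{l=1}^{k}X^{i-l}Y^{j-l}\in h\mathcal{P}.\qedhere
\]
\end{proof}

\begin{thm}\label{meet}
The images of $\Tu$ and $\Sp$ both equal $\mathcal{T}(n,r)=\mathcal{V}$, which
has dimension $r(n-r)+1$. The polynomials $T(m)$, $m\in\mathsf{M}$, form a basis
of this space, and so do the polynomials $\Sp[m]$, $m\in\mathsf{M}$.
\end{thm}

\begin{proof}
Let $\Phi$ be $\Tu$ or $\Sp$. Any $s\in\mathcal{S}(n,r)$ can be sorted into $t$
by exchanges $u01v\to u10v$, and in each of them $|v|_1<r$ and $|u|_0<n-r$. By
Corollary~\ref{corner}, $\Phi[t]-\Phi[s]\in h\mathcal{P}$. Hence the image of
$\Phi$ lies in $\mathcal{V}$.

In sorting $m=1^{r-c}0^b1^c0^{n-r-b}$, each of the first $b$ zeros passes each
of the last $c$ ones exactly once, and there are no other exchanges. Thus the
pair $(|v|_1,|u|_0)$ takes each value in
$\{0,\dots,c-1\}\times\{0,\dots,b-1\}$ once, and
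\[
(\Phi[t]-\Phi[m])/h\quad\text{has corner}\quad x^{c-1}y^{b-1}.
\]
As $m$ runs through $\mathsf{M}\setminus\{t\}$, every monomial of $\mathcal{P}$
occurs once as a corner. By triangularity, these quotients form a basis of
$\mathcal{P}$. So the $\Phi[m]$, $m\in\mathsf{M}$, form a basis of
$\mathcal{V}$, and the image of $\Phi$ is $\mathcal{V}$. Taking $\Phi=\Tu$
gives $\mathcal{V}\subseteq\mathcal{T}(n,r)$, and Lemma~\ref{upper} gives the
reverse inclusion.
\end{proof}

For the second basis we compare lowest monomials. This is a compact form of
Kung's block matrix argument.

\begin{thm}\label{join}
The polynomials $T(s)$, $s\in\mathsf{J}$, form a basis of $\mathcal{T}(n,r)$.
\end{thm}

\begin{proof}
Order monomials by degree in $y$, and then by degree in $x$. Let
$s=0^a1^b0^c1^d$ with $b=r-d\ge1$ and $c=n-r-a\ge1$. By Lemma~\ref{operators},
$T(s)=x^dy^aE_0^cx^b$. By \eqref{powers}, the polynomial $E_0^cx^b$ has no
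constant term, and its coefficient of $x$ is a positive integer. So the lowest
monomial of $T(s)$ is $x^{d+1}y^a$. The remaining polynomial is
$T(0^{n-r}1^r)=x^ry^{n-r}$. These $r(n-r)+1$ polynomials have distinct lowest
monomials, so they are independent, and by Theorem~\ref{meet} they form a basis.
\end{proof}

\section{Straightening the syzygies}\label{syzygies}

Suppose that $u01v01w\in\mathcal{S}(n,r)$, and let $a=|v|_1$ and $b=|v|_0$.
Kung's generators are
\begin{align*}
\sz(u,v,w)&=[u10v10w]-[u01v10w]-[u10v01w]+[u01v01w],\\
\rel(u,v,w)&=\sz(u,v,w)
 -\tau(v)\big([u1^{a+2}0^{b+2}w]-[u1^{a+1}010^{b+1}w]\big).
\end{align*}
The first is attached to a four-element interval of height $2$ in the weak
order. The second also involves a two-element interval, and the equations
$\Tu(\rel(u,v,w))=0$ make up his set $\mathsf{L}(n,r)$.

\begin{lemma}\label{vanish}
We have $\Sp(\sz(u,v,w))=0$ and $\Tu(\rel(u,v,w))=0$.
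\end{lemma}

\begin{proof}
Apply Lemma~\ref{key} to the first two terms of $\sz(u,v,w)$, and again to the
last two. For $\Sp$ the results cancel, because $v10w$ and $v01w$ have the same
length and the same number of ones. For $\Tu$ we get
\[
\Tu(\sz(u,v,w))=h\,f(u)\big(g(v10w)-g(v01w)\big)=h\,f(u)\,\tau(v)\,g(w),
\]
where the last step is \eqref{exT} at $y=1$. Also by \eqref{exT},
\[
T(u1^{a+2}0^{b+2}w)-T(u1^{a+1}010^{b+1}w)
=h\,f(u1^{a+1})\,g(0^{b+1}w)=h\,f(u)\,g(w).\qedhere
\]
\end{proof}

It remains to straighten, as Kung does. One argument serves for both maps.

\begin{thm}\label{kernels}
\textup{(a)} The elements $\sz(u,v,w)$ span $\ker\Sp$.

\textup{(b)} The elements $\rel(u,v,w)$ span $\ker\Tu$, the space of syzygies on
Tutte polynomials of the freedom matroids $F(s)$, $s\in\mathcal{S}(n,r)$.

\textup{(c)} Each of the sets $\{[s]:s\in\mathsf{M}\}$ and
$\{[s]:s\in\mathsf{J}\}$ gives a basis of $\mathcal{G}(n,r)/\ker\Sp$.
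\end{thm}

\begin{proof}
Let $\Phi$ be $\Sp$ or $\Tu$, and let $\mathcal{R}\subseteq\ker\Phi$ be the span
of the corresponding elements $\sz$ or $\rel$. Order the sequences
lexicographically, with $0<1$. A sequence $s\notin\mathsf{M}$ can be written as
$u01v01w$. In both $\sz(u,v,w)$ and $\rel(u,v,w)$, the symbol $[s]$ has
coefficient $1$. Every other sequence that appears is $u01v10w$ or begins with
$u1$, and so comes later than $s$. By induction, every $z\in\mathcal{G}(n,r)$ is
congruent modulo $\mathcal{R}$ to a combination $z'$ of symbols $[m]$,
$m\in\mathsf{M}$. If $\Phi z=0$, then $\Phi z'=0$, and $z'=0$ by
Theorem~\ref{meet}. Hence $\ker\Phi=\mathcal{R}$, which proves (a) and (b).

The assertion on $\mathsf{M}$ in (c) is part of Theorem~\ref{meet}. A sequence
outside $\mathsf{J}$ can be written as $u10v10w$, and it is then the last of the
four sequences in $\sz(u,v,w)$. By induction in the other direction, the symbols
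$[s]$, $s\in\mathsf{J}$, span $\mathcal{G}(n,r)/\ker\Sp$. Their number is the
dimension of this quotient, so they form a basis.
\end{proof}

\section{Integer coefficients}

The argument also works over the integers. The case $\mathsf{C}=\mathsf{M}$ of
the next corollary is \cite[Theorem~C]{FS}, where it is derived from the theory
of valuative invariants of Derksen and Fink \cite{DF}.

\begin{cor}
Let $\mathsf{C}$ be $\mathsf{M}$, or any maximal chain in the weak order on
$\mathcal{S}(n,r)$. The Tutte polynomial of every $(n,r)$-matroid is a unique
integer combination of the polynomials $T(s)$, $s\in\mathsf{C}$.
\end{cor}

\begin{proof}
The quotients $f(u)g(v)$ in \eqref{exT} have integer coefficients, and their
corners have coefficient $1$. Hence, for $\Phi=\Tu$, the quotients in the proof
of Theorem~\ref{meet} form a $\mathbb{Z}$-basis of
$\mathcal{P}\cap\mathbb{Z}[x,y]$. So do the quotients attached to the steps of a
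maximal chain, since along the chain every zero passes every one exactly once.
Finally, the proof of Lemma~\ref{upper} shows that $(T(t)-T(M))/h$ lies in
$\mathcal{P}\cap\mathbb{Z}[x,y]$.
\end{proof}

The corollary fails for $\mathsf{J}$. When $(n,r)=(4,2)$, the coefficient of $x$
is $2$ in $T(1100)$ and $0$ in the other members of that basis, but it is $1$ in
$T(1010)$. Thus Theorem~D in the arXiv version of \cite{FS} should be read with
rational coefficients.

\section{Appendix. Five elements and rank three}

Put $Q(s)=(T(11100)-T(s))/h$. Formula \eqref{exT} gives the following values on
$\mathsf{M}\setminus\{11100\}$, with the corners written first:
\[
\begin{array}{ll}
Q(11010)=1, & Q(11001)=y+3,\\
Q(10110)=x+2, & Q(10011)=xy+2x+y+3,\\
Q(01110)=x^2+2x+3,\qquad & Q(00111)=x^2y+x^2+xy+2x+y+3.
\end{array}
\]
They form a basis of $\mathcal{P}$, so $\dim\mathcal{T}(5,3)=7$. The three
sequences outside $\mathsf{M}$ have
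\begin{gather*}
Q(10101)=x+y+3,\qquad Q(01101)=x^2+2x+y+3,\\
Q(01011)=x^2+xy+2x+y+3.
\end{gather*}
To straighten $10101$, take $u=1$ with $v$ and $w$ empty. Then $\rel(u,v,w)$
gives
\[
T(10101)=T(11001)+T(10110)-2\,T(11010)+T(11100),
\]
in agreement with the values of $Q$ above and with the appendix of \cite{Kung}.

\end{document}
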